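\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Span}{{\rm Span}}

\title{Linear independence of odd zeta values\\ using the digamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Fischler's theorem that $1$, $\zeta(3)$, $\zeta(5)$, \ldots, $\zeta(s)$ span a $\Q$-vector space of dimension at least $0.21\sqrt{s/\log s}$ when the odd integer $s$ is large. The proof shows that $s>2^{10}$ suffices, and that $0.21$ can be replaced asymptotically with $0.277$.

An auxiliary function is built from the digamma function by the box principle, and the non-vanishing argument is an elimination based on its difference equation. The only external results are the prime number theorem and Dirichlet's approximation theorem.
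\end{abstract}

\noindent Math. Subject Classification: 11J72 (Primary), 11M06, 33B15 (Secondary).

\section{Introduction}

Euler's formula and the transcendence of $\pi$ settle the arithmetic nature of $\zeta(s)$ at positive even integers. At odd integers one expects $1$, $\zeta(3)$, $\zeta(5)$, \ldots\ to be linearly independent over $\Q$. Progress towards this is measured, for odd $s\geq3$, by
$$\delta_s=\dim_\Q\Span_\Q(1,\zeta(3),\zeta(5),\ldots,\zeta(s)).$$

Ap\'ery~\cite{Apery} proved that $\delta_3=2$, and Ball and Rivoal~\cite{BR,Rivoal} that $\delta_s\geq\frac{1+o(1)}{1+\log2}\log s$. Twenty years later Fischler~\cite[Theorem 1]{Fischler} obtained
\begin{equation}\label{eqFischler}
\delta_s\geq0.21\sqrt{\frac{s}{\log s}}
\end{equation}
for all large odd $s$. The purpose of this paper is to give a simpler proof of \eqref{eqFischler}, in the following explicit form.

\begin{Th}\label{thmain}
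For every odd integer $s\geq9$,
$$\dim_\Q\Span_\Q(1,\zeta(3),\zeta(5),\ldots,\zeta(s))\geq\frac13\sqrt{\frac{s-7}{7+\log_2s}}.$$
\end{Th}

The quotient of this bound by $\sqrt{s/\log s}$ increases with $s$. It equals $0.212\ldots$ at $s=2^{10}$, and tends to $\frac13\sqrt{\log2}=0.2775\ldots$ Hence \eqref{eqFischler} holds for every odd $s>2^{10}$.

\bigskip

Larger bounds are known for the number of irrational values among $\zeta(3)$, \ldots, $\zeta(s)$; see~\cite{LaiYu} and~\cite{FLSZ}, where the Hankel determinants of Fauzan's work on $\zeta(5)$ are used. Such counts do not give \eqref{eqFischler}. The method of~\cite{Fischler} has also been applied to polylogarithms and to $L$-values \cite{Fischler,Mistiaen1,Mistiaen2}; these variants are not considered here.

\bigskip

The proof in~\cite{Fischler} constructs a rational function by means of a Siegel lemma for mixed equations and inequalities. It then computes the successive derivatives of the associated linear forms in polylogarithms, applies a generalization of Shidlovsky's lemma at four points, and concludes with a refinement of Siegel's linear independence criterion.

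We work instead with the single function $G(t)=1/t+2\sum_{k\geq1}\zeta(2k+1)t^{2k}$, a symmetrized digamma function, which satisfies $G(t+1)=G(t)-2/t$. The box principle provides integer-valued polynomials $A_i$ such that
$$F=\sum_{i=0}^{a-1}(A_iG)^{(i)}$$
is very small, together with its derivatives, at many consecutive integers. If $\delta_s$ is small, the zeta values have very good simultaneous rational approximations. Substituting them into these small numbers and clearing denominators gives integers of absolute value less than~$1$, which must vanish. The difference equation then yields a non-zero polynomial with more zeros than its degree.

\bigskip

Three ideas are taken from~\cite{Fischler}: to use non-explicit coefficients, to differentiate with respect to $t$ in order to have enough linear forms, and to exploit a denominator that grows like $s^{O(n)}$ rather than $e^{O(sn)}$. Applying the box principle to Taylor coefficients is classical in transcendence theory; see Waldschmidt~\cite{Waldschmidt}. Evaluating small linear forms at a rational approximation is how Fischler and Zudilin~\cite{FZ} prove Nesterenko's criterion. Difference equations are used for non-vanishing in~\cite[\S5]{FLSZ} and by Li~\cite[\S4]{Li}. Li's argument, which concerns Hurwitz zeta values of one weight and large modulus, is the closest to ours in outline: it also combines the box principle, a difference equation and Dirichlet's theorem. Here many weights occur together, so the derivatives of $G$ have to be eliminated as well.

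\bigskip

The tools, including the multiplicity estimate, are gathered in \S\ref{sectools}. The function $F$ is constructed in \S\ref{secaux}, and Theorem~\ref{thmain} is deduced in \S\ref{secmain}.

\section{Diophantine tools}\label{sectools}

Throughout the paper, $\tau$ is the shift $(\tau f)(t)=f(t+1)$, and $\nabla=\tau-1$. We write $d_x$ for the least common multiple of the positive integers up to $x$, with $d_x=1$ if $x<1$.

\subsection{Two classical theorems}

The prime number theorem will be used in the form $\log d_x\sim x$ as $x\to\infty$.

Dirichlet's theorem states that for real numbers $\theta_1,\ldots,\theta_r$ (with $r\geq0$) and an integer $Q\geq1$, there is an integer $q$ with $1\leq q\leq Q^r$ such that each $q\theta_i$ lies within $1/Q$ of an integer. See \cite[Chapters XI and XXII]{HW} for both results.

\subsection{Integer-valued polynomials}

A polynomial $A\in\Q[t]$ is \emph{integer-valued} if $A(\Z)\subset\Z$. For positive integers $s$ and $M$ we put
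$$\Delta_{s,M}=d_M\,d_{M/2}\cdots d_{M/s}.$$
This is the denominator that occurs in \cite[Lemma 2]{Fischler}. Derivatives of integer-valued polynomials have been studied by Farhi~\cite{Farhi}; we prove the little that we need.

\begin{Lem}\label{lemden}
Let $A$ be an integer-valued polynomial of degree at most $M$.
\begin{itemize}
\item[$(i)$] If $u\in\Z$ and $A(u)=0$, then $d_MA(t)/(t-u)$ is integer-valued.
\item[$(ii)$] For $0\leq k\leq s$, the polynomial $\Delta_{s,M}A^{(k)}$ is integer-valued.
\end{itemize}
\end{Lem}

\begin{proof}
$(i)$ By Newton's interpolation formula, $A$ is a $\Z$-linear combination of the polynomials $\binom{t-u}{m}=\frac{t-u}{m}\binom{t-u-1}{m-1}$ with $1\leq m\leq M$.

$(ii)$ On polynomials, Taylor's formula reads $1+\nabla=\exp(d/dt)$, so that $d/dt=\nabla-\nabla^2/2+\nabla^3/3-\cdots$. For $k\geq1$ this gives
$$A^{(k)}=\sum_{\substack{m_1,\ldots,m_k\geq1\\ m_1+\cdots+m_k\leq M}}\pm\frac{\nabla^{m_1+\cdots+m_k}A}{m_1\cdots m_k}.$$
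The numerators are integer-valued. If a prime power $p^e$ divides exactly $r$ of the integers $m_i$, then $r\leq s$ and $rp^e\leq M$, so $p^e$ divides each of the first $r$ factors of $\Delta_{s,M}$. Summing over $e$ for each $p$ shows that $m_1\cdots m_k$ divides $\Delta_{s,M}$.
\end{proof}

\subsection{A multiplicity estimate}

\begin{Prop}\label{propzero}
Let $a,h,J,K,N$ be positive integers with $N>a$. Let $A_0,\ldots,A_{a-1}\in\R[t]$, not all zero, have degree at most $N+K$ and vanish at $0,1,\ldots,N-1$. Put
\begin{equation}\label{eqL}
Lf=\sum_{i=0}^{a-1}(A_if)^{(i)}.
\end{equation}
Let $g_0,g_1,\ldots\in\R(t)$ satisfy
\begin{equation}\label{eqrec}
g_{j+1}(t+1)=g_j(t)-2/t\quad\mbox{for all }j\geq0.
\end{equation}
Assume that for $J$ consecutive values of $j$ we have $(Lg_j)(t)=O((t-j)^h)$ as $t\to j$. Then
\begin{equation}\label{eqzero}
h(J-a)\leq a(K+a)+N+K.
\end{equation}
\end{Prop}

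\begin{proof}
Write $Lf=\sum_{i<a}S_if^{(i)}$, where the $S_i$ are polynomials of degree at most $N+K$. If $e$ is the largest index with $A_e\neq0$, then $S_e=A_e$, so $L\neq0$. Consider the shifted operators
$$L_mf=\sum_{i<a}\big(A_i(t+m)f\big)^{(i)}=\sum_{i<a}S_i(t+m)f^{(i)}.$$

\noindent{\bf Step 1:} A linear relation.

The operators $L_0,\ldots,L_a$ lie in an $\R(t)$-vector space of dimension $a$. Hence there is a relation
\begin{equation}\label{eqrel}
\sum_{m=0}^bc_m(t)L_m=0,\qquad c_b\neq0,\quad 1\leq b\leq a,
\end{equation}
and we choose one with $b$ minimal. For $0\leq m\leq a$, each $A_i(t+m)$ is the product of $B(t)=\binom{t}{N-a}$ and a polynomial of degree at most $K+a$. So $L_mf=L_m^*(Bf)$, where $L_m^*$ is a differential operator whose coefficients are polynomials of degree at most $K+a$. The $L_m^*$ satisfy the same linear relations as the $L_m$. By Cramer's rule we may take the $c_m$ to be, up to sign, $b\times b$ minors of the matrix of coefficients of $L_0^*,\ldots,L_b^*$. They are then polynomials of degree at most $a(K+a)$.

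\medskip

\noindent{\bf Step 2:} A polynomial with many zeros.

Let
$$\sigma_m(t)=\sum_{u=0}^{m-1}\frac2{t+u}\quad\mbox{and}\quad W=-\sum_{m=0}^bc_m\,L_m\sigma_m.$$
Since $m\leq a<N$, each $A_i(t+m)$ vanishes at the poles of $\sigma_m$. Thus $W$ is a polynomial, of degree at most the right hand side of \eqref{eqzero}. By \eqref{eqrec} we have $g_{j+m}(t+m)=g_j(t)-\sigma_m(t)$, so \eqref{eqrel} gives, for every $j$,
\begin{equation}\label{eqW}
\sum_{m=0}^bc_m(t)\,(Lg_{j+m})(t+m)=\sum_{m=0}^bc_m(t)\,L_m(g_j-\sigma_m)(t)=W(t).
\end{equation}
The left hand side is $O((t-j)^h)$ whenever $j,\ldots,j+b$ are among the $J$ given values. So $W$ has at least $h(J-a)$ zeros counted with multiplicity, and it remains to show that $W\neq0$.

\medskip

\noindent{\bf Step 3:} Non-vanishing of $W$.

By the choice of \eqref{eqrel}, the difference operator $C=\sum_{m=0}^bc_m\tau^m$ annihilates all the $S_i$, and no non-zero operator of order less than $b$ in $\tau$, with coefficients in $\R(t)$, does so. Euclidean division of such operators gives $\nabla^{N+K+1}=C_1C+C_2$ with $C_2$ of order less than $b$. Since $\nabla^{N+K+1}$ annihilates the $S_i$, so does $C_2$. Therefore
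$$\nabla^{N+K+1}=C_1C.$$

The digamma function $\psi=\Gamma'/\Gamma$ has simple poles at $0,-1,-2,\ldots$ and no others, and $f=-2\psi$ satisfies $f(t+m)=f(t)-\sigma_m(t)$. Put $R=Lf$. The computation \eqref{eqW}, with $f$ in place of every $g_j$, shows that $CR=W$. If $W=0$, it follows that $\nabla^{N+K+1}R=0$.

Now $R$ has a pole of order $e+1$ at every negative integer that is not a root of $A_e$, and all its poles are integers $\leq0$. Let $t_0$ be the largest one. The functions $R(t+1)$, $R(t+2)$, \ldots\ are holomorphic at $t_0$, so $\nabla^{N+K+1}R$ has a pole at $t_0$. Hence $W\neq0$.
\end{proof}

\section{A non-explicit auxiliary function}\label{secaux}

\subsection{Setting and result of the construction}

Let
\begin{equation}\label{eqG}
G(t)=\frac1t+\sum_{m=1}^\infty\Big(\frac1{m+t}+\frac1{m-t}-\frac2m\Big)=\frac1t+\sum_{m=1}^\infty\frac{2t^2}{m(m^2-t^2)}.
\end{equation}
This meromorphic function has simple poles at the integers and no others; up to an additive constant it is $-\psi(t)-\psi(1-t)$. Telescoping the first series and expanding the second one, we find
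\begin{equation}\label{eqGprop}
G(t+1)=G(t)-\frac2t,\qquad\quad G(t)=\frac1t+2\sum_{k\geq3\text{ odd}}\zeta(k)t^{k-1}\quad(0<|t|<1).
\end{equation}

\begin{Prop}\label{propaux}
Let $s,a,\lambda,\delta$ be positive integers with $3\lambda\delta^2<a$. Let $n$ be a sufficiently large integer, and $H=2^{12\lambda n}$. Then there are integer-valued polynomials $A_0,\ldots,A_{a-1}$, not all zero, of degree at most $12n$ and vanishing at $0,1,\ldots,8n$, such that, with $F=\sum_{i<a}(A_iG)^{(i)}$,
\begin{equation}\label{eqaux}
|A_i^{(k)}(j)|\leq2^{30n}H\quad\mbox{and}\quad|F^{(k)}(j)|\leq2^{30n}H^{1-2\delta}
\end{equation}
for $0\leq i<a$, $3n\leq j\leq5n$ and $0\leq k\leq s$.
\end{Prop}

From now on, the constants implied by $\ll$ may depend on $s,a,\lambda,\delta$, but never on $n$.

\subsection{Application of the box principle}

We prove Proposition~\ref{propaux}. To a vector $v=(v_{i,m})\in\Z^{4an}$ with all $|v_{i,m}|\leq H$ we attach the polynomials
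$$A_i(t)=\binom{t}{8n+1}\sum_{m=0}^{4n-1}v_{i,m}\binom tm\qquad(0\leq i<a)$$
and the corresponding function $F$. The $A_i$ are integer-valued, have the required degree and zeros, and are not all zero if $v\neq0$. For $|t|\leq8n+1$ we have $|\binom tm|\leq\binom{8n+m}{m}\leq2^{8n+m}$, and therefore $|A_i(t)|\leq2^{28n+1}H$. Cauchy's inequalities give the first bound in \eqref{eqaux}.

The zeros of $A_i$ make $A_iG$ holomorphic in the disk $|t-4n|<4n+1$. A point $t$ of the circle $|t-4n|=4n+\frac12$ is at distance at least $\frac12$ from $\Z$. Since one of $|m\pm t|$ is at least $m$, we get $|m^2-t^2|\geq m/2$ for $m\geq1$, so $|G(t)|\ll n^2$ on this circle by \eqref{eqG}. The maximum principle and Cauchy's inequalities now yield, for large $n$,
$$|F(t)|\leq U:=2^{29n}H\quad\mbox{for }|t-4n|\leq4n.$$
Consequently
\begin{equation}\label{eqTaylor}
F(4n+nw)=\sum_{m=0}^\infty f_mw^m\quad\mbox{with}\quad|f_m|\leq4^{-m}U.
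\end{equation}
The coefficients $f_m$ are real, and depend linearly on $v$.

Let $T=12\lambda\delta n$, so that $4^T=H^{2\delta}$. For $0\leq m<T$, cut $[-4^{-m}U,4^{-m}U]$ into $4^{T-m}$ intervals of length $2\cdot4^{-T}U$. This distributes the points $(f_0,\ldots,f_{T-1})$ among $2^{T(T+1)}$ boxes. There are $H^{4an}=2^{48a\lambda n^2}$ vectors $v$ with entries in $\{1,\ldots,H\}$. Since $3\lambda\delta^2<a$, for large $n$ we have
$$T(T+1)=144\lambda^2\delta^2n^2+12\lambda\delta n<48a\lambda n^2,$$
so two of these vectors fall into the same box. We take for $v$ their difference. Then $v\neq0$ and $|v_{i,m}|\leq H$, so \eqref{eqTaylor} holds, and moreover $|f_m|\leq2\cdot4^{-T}U$ for $m<T$. The points $3n\leq j\leq5n$ correspond to $|w|\leq1$. For these points and $0\leq k\leq s$ we obtain
$$|F^{(k)}(j)|\leq\sum_{m=0}^\infty(m+1)^s|f_m|\ll n^{s+1}4^{-T}U=n^{s+1}2^{29n}H^{1-2\delta}.$$
This gives the second bound in \eqref{eqaux} for large $n$.\qed

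\section{Proof of the main result}\label{secmain}

\subsection{Setting and notation}

Fix an odd integer $s\geq9$, and let
$$\delta=\delta_s,\qquad a=\Big\lfloor\frac{s-5}3\Big\rfloor,\qquad h=2a+7,\qquad\lambda=6+\lceil\log_2s\rceil.$$
As $a\geq(s-7)/3$ and $\lambda\leq7+\log_2s$, Theorem~\ref{thmain} will follow from the inequality $3\lambda\delta^2\geq a$. Assume for a contradiction that $3\lambda\delta^2<a$. For large $n$, take $H$, the $A_i$ and $F$ from Proposition~\ref{propaux}. Define $L$ by \eqref{eqL}, so that $F=LG$.

Fix a basis $1,\theta_1,\ldots,\theta_{\delta-1}$ of $\Span_\Q(1,\zeta(3),\ldots,\zeta(s))$. Apply Dirichlet's theorem to $\theta_1,\ldots,\theta_{\delta-1}$ with $Q=H^2$, and multiply the resulting integer by a fixed common denominator of the coordinates of $\zeta(3),\ldots,\zeta(s)$ in this basis. We obtain integers $q,p_3,p_5,\ldots,p_s$ with
\begin{equation}\label{eqDir}
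1\leq q\ll H^{2\delta-2}\quad\mbox{and}\quad|q\zeta(k)-p_k|\ll H^{-2}\quad\mbox{for }k=3,5,\ldots,s.
\end{equation}
We substitute these approximations for the zeta values, by letting
$$g(t)=\frac1t+2\sum_{\substack{3\leq k\leq s\\k\text{ odd}}}\frac{p_k}q\,t^{k-1}\quad\mbox{and}\quad g_j(t)=g(t-j)-\sum_{u=1}^j\frac2{t-u}\quad(j\geq0).$$
The rational functions $g_j$ satisfy \eqref{eqrec}. By \eqref{eqGprop} and \eqref{eqDir}, the function $E=g-G$ is holomorphic at $0$, and
\begin{equation}\label{eqE}
g_j(t)=G(t)+E(t-j),\qquad\quad|qE^{(k)}(0)|\ll H^{-2}\quad\mbox{for }0\leq k\leq s.
\end{equation}

Finally, put $M=12n+s$ and $D=d_M\Delta_{s,M}$. We shall study the numbers
$$\Lambda_{j,k}=qD\,(Lg_j)^{(k)}(j)=qD\sum_{i=0}^{a-1}(A_ig_j)^{(i+k)}(j)$$
for integers $3n\leq j\leq5n$ and $0\leq k<h$. The orders of differentiation here satisfy $i+k\leq3a+5\leq s$.

\subsection{Integrality and size of the linear forms}

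\begin{Lem}\label{lemforms}
The numbers $\Lambda_{j,k}$ are integers, and $|\Lambda_{j,k}|\ll2^{-6n}$ uniformly in $j$ and $k$.
\end{Lem}

\begin{proof}
The function $qg_j$ is the sum of a polynomial in $\Z[t]$ of degree less than $s$ and a $\Z$-linear combination of the fractions $1/(t-u)$ with $1\leq u\leq j$. Each $A_i$ vanishes at these points $u$. By Lemma~\ref{lemden}$(i)$, $d_MqA_ig_j$ is an integer-valued polynomial of degree at most $M$. Lemma~\ref{lemden}$(ii)$ then shows that $\Lambda_{j,k}\in\Z$.

The prime number theorem gives $\log D\sim12n\,(1+\sum_{i=1}^s1/i)$ as $n\to\infty$. Since $1+\sum_{i=1}^s1/i\leq2+\log s<\log(8s)$ and $H\geq(64s)^{12n}$, for large $n$ we have
$$D\leq(8s)^{12n}\leq2^{-36n}H.$$
By \eqref{eqE} and Leibniz' formula,
$$\frac{\Lambda_{j,k}}D=qF^{(k)}(j)+\sum_{i=0}^{a-1}\sum_{m=0}^{i+k}\binom{i+k}mA_i^{(i+k-m)}(j)\,qE^{(m)}(0).$$
Every term on the right is $\ll2^{30n}H^{-1}$ by \eqref{eqaux}, \eqref{eqDir} and \eqref{eqE}. Hence $|\Lambda_{j,k}|\ll2^{30n}D/H\leq2^{-6n}$.
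\end{proof}

\subsection{End of the proof}

By Lemma~\ref{lemforms}, all the $\Lambda_{j,k}$ are zero when $n$ is large. In other words, the polynomial $Lg_j$ vanishes to order at least $h$ at $t=j$, for every integer $j$ with $3n\leq j\leq5n$. Proposition~\ref{propzero} applies with $N=8n+1$, $K=4n-1$ and $J=2n+1$, and gives
$$(2a+7)(2n+1-a)\leq a(4n-1+a)+12n.$$
Dividing by $n$ and letting $n\to\infty$, we get $4a+14\leq4a+12$. This contradiction shows that $3\lambda\delta^2\geq a$, and Theorem~\ref{thmain} follows.\qed

\end{document}
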